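\documentclass[aps,12pt,nofootinbib,showkeys,amsmath,amssymb]{revtex4-1}
\usepackage{bm,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kh}{\hat{\bm k}}

\begin{document}

\title{Model benchmarking without benchmark points: separating isomorphic dark matter models for all couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we study a family of isomorphic models in which a dark fermion couples to leptons through a charged scalar or vector mediator. These models have been compared at CLIC for one choice of couplings. We prove that, for on-shell mediator pairs at parton level, their images in the space of dilepton distributions are disjoint over the whole parameter space, provided that the electron coupling and the dark fermion mass are nonzero. One collision energy and unpolarized beams are enough. The spin follows from an exact sum rule: a quadratic polynomial in a visible variable has mean zero for every scalar model and mean one for every vector model. We then remove all assumptions on the production amplitude. A vector pair with parity-violating decays would need a spin density matrix of rank at least five to imitate a scalar pair, while the beams supply only four spin states. This gives a uniform gap between the two hypotheses, which survives the invisible particles and angular cuts. A second sum rule separates chiral from non-chiral scalars.
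\end{abstract}
\keywords{Dark Matter, Scotogenic Model, Spin Determination, Lepton Collider, CLIC}
\maketitle

\section{Introduction}

The standard model (SM) has no dark matter candidate, and many of its extensions predict the same collider signature, a lepton pair with missing energy. A future excess would therefore leave the underlying theory open. Areyuna, Zamora-Saa and Zerwekh \cite{source} proposed to group models with topologically equivalent vertices into families, and to regard each model as a map from a common parameter space to an observable space. They simulated three such models at CLIC with equal couplings. Their dilepton asymmetry singles out the non-chiral model, but it is similar for the chiral scalar and the vector, which they separate with mono-Higgs spectra, widths and cross section ratios. However, an experiment does not know the couplings. One model could still imitate another at a different point of parameter space, so what has to be decided is whether the images of the maps intersect.

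Several approaches to spin determination are available. Threshold scans and production angles were studied in Ref.~\cite{Choi:2006}, and lepton distributions and azimuthal correlations in Refs.~\cite{Buckley:2007,Buckley:2008,Christensen:2013,Belyaev:2021}. The most general analysis that we know is Ref.~\cite{Choi:2015}, which covers all renormalizable tree-level exchanges by combining threshold scans, polarized beams and angular distributions. More recently, Ref.~\cite{Ai:2026} determined which part of the spin state of a $\tau$ pair is hidden by the missing neutrinos, and Ref.~\cite{Liu:2026} used the low rank of the spin density matrix to fix the analyzing powers of fermions. Both ideas play a role below. To our knowledge, none of these works proves that a vector pair cannot reproduce the visible distribution of a scalar pair at a single energy.

We prove this in two forms. For the family of Ref.~\cite{source}, and for any production mechanism that conserves $CP$ and electron chirality, we give an explicit sum rule with the smallest possible variance. For a completely arbitrary production amplitude we prove that the two visible distributions stay a finite distance apart. Together with a sum rule for the chirality of a scalar, this shows that the three images are disjoint.

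Section \ref{sec:model} defines the family and our approximations, and Section \ref{sec:prod} gives the properties of the production amplitudes that we need. Section \ref{sec:kin} contains the two results on the spin. The scalar models are separated in Section \ref{sec:add}, and we conclude in Section \ref{sec:concl}.

\section{Model Family definition}\label{sec:model}

The family contains a dark fermion $N$ of mass $M_N$ and a charged mediator $X$ of mass $M$. They couple to each lepton flavor through $-\beta_l\,\mathcal O_{lXN}+\text{h.c.}$, with
\begin{equation}
\mathcal O_{lXN}=
\begin{cases}
\bar l_L X N_R & \text{chiral scalar \cite{Ma:2006}},\\
\bar l_L\gamma^\mu X_\mu N_L & \text{vector \cite{Carcamo:2018,Dong:2021}},\\
\bar l X N & \text{non-chiral (SUSY-inspired) scalar}.
\end{cases}
\end{equation}
The vector also has a non-minimal gauge coupling $\kappa$ \cite{Saez:2018}. We leave the masses, the $\beta_l$, $\kappa$ and the coupling of $X$ to the $Z$ boson free, and we let them differ from one model to another. We consider
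\begin{equation}
e^-e^+\to X^-X^+\to (l^-N)\,(l^+\bar N),\qquad 0<M_N<M<\sqrt s/2 .
\end{equation}
Throughout, leptons are massless, the mediators are on shell (narrow width approximation), $s$ is fixed and there is no additional radiation. The observable space is the set of distributions of the two lepton momenta. We never use their normalization, so branching fractions are irrelevant.

In the rest frame of $X$ the lepton has energy
\begin{equation}
E_*=\frac{uM}{2},\qquad u\equiv1-\frac{M_N^2}{M^2}\in(0,1).
\end{equation}
A scalar decays isotropically. For a vector we allow the more general vertex $\bar l\gamma^\mu(g_LP_L+g_RP_R)NX_\mu$ and define $a=(|g_L|^2-|g_R|^2)/(|g_L|^2+|g_R|^2)$, so that the model above has $a=1$. The spin projections $-1,0,+1$ of $X^-$ along the lepton direction $\bm n$ then decay with relative weights $1+a$, $1-u$, $1-a$. In the Cartesian basis, where $(S_k)_{ij}=-i\epsilon_{kij}$, the decay matrix is
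\begin{equation}\label{Gamma}
\Gamma(\bm n)=\frac{3}{3-u}\left(1-u\,\bm n\bm n^T-a\,\bm S\cdot\bm n\right).
\end{equation}
Its average over $\bm n$ is the identity. The decay matrix of $X^+$ is $\Gamma(-\bm n)$.

\section{Production at CLIC}\label{sec:prod}

Let $\kh$ be the direction of $X^-$, $\Theta$ its angle with the electron beam, $v$ its velocity and $\gamma=\sqrt s/2M$. We reach both rest frames by boosts along $\kh$. Let $\bm n_1$ be the direction of $l^-$ in the $X^-$ frame, and let $\bm n_2$ be \emph{minus} the direction of $l^+$ in the $X^+$ frame. With $d\Phi$ the normalized uniform measure on $(\kh,\bm n_1,\bm n_2)$, the scalar and vector cross sections are
\begin{equation}\label{dsigma}
d\sigma_S=f(\kh)\,d\Phi,\qquad d\sigma_V=F_\rho\,d\Phi,\qquad
F_\rho=\tr\left[\rho(\kh)\,\Gamma(\bm n_1)\otimes\Gamma(\bm n_2)\right].
\end{equation}
Here $f\ge0$, and $\rho\ge0$ is the unnormalized $9\times9$ spin density matrix of the pair. It acts on $\mathcal H_0\oplus\mathcal H_1\oplus\mathcal H_2$, the spaces of total spin $0$, $1$ and $2$. These are the trace, antisymmetric and symmetric traceless parts of a tensor $\psi_{ij}$. We need two properties of $\rho$.

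The first one holds in every theory. We have $\rho=\mathcal M\rho_{\rm beam}\mathcal M^\dagger$, where the amplitude $\mathcal M$ acts on the four spin states of the beams. Hence, for any beam polarization,
\begin{equation}\label{rank}
\operatorname{rank}\rho(\kh)\le4 .
\end{equation}

The second one holds if the production conserves $CP$ and electron chirality. In the center of mass frame, $CP$ acts on a particle-antiparticle pair as the exchange of the two spins. (For fermions, the sign from the intrinsic parity cancels the sign from reordering.) Chirality conservation selects the beam states with $J_z=\pm1$, which are symmetric under this exchange. Therefore the final state is symmetric too:
\begin{equation}\label{sym}
\rho(\kh)\ \text{is supported on}\ \mathcal H_0\oplus\mathcal H_2 .
\end{equation}
This is the known $CP$ relation between helicity amplitudes \cite{Hagiwara:1986,Choi:2015}, written in terms of the total spin.

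The vector model satisfies Eq.~\eqref{sym} for all couplings, as can be checked on its tree diagrams. The electron current, the momentum transfer and the difference of the mediator momenta are purely spatial, and the mass term of the $N$ propagator drops out between chiral vertices. After reducing the product of three Dirac matrices, the $\gamma$, $Z$ and $N$ exchange diagrams depend on the polarization vectors only through
\begin{equation}
\epsilon_1\cdot\epsilon_2,\qquad \epsilon_1^i\epsilon_2^j+\epsilon_2^i\epsilon_1^j,\qquad \epsilon_1^0\,\bm\epsilon_2-\epsilon_2^0\,\bm\epsilon_1 .
\end{equation}
Exchanging the two rest frame polarizations sends $\bm\epsilon_1\leftrightarrow\bm\epsilon_2$ and $\epsilon_1^0\leftrightarrow-\epsilon_2^0$, which leaves all three structures unchanged.

For the scalars we write the electron vertex as $X\bar e\,(y_LP_R+y_RP_L)N$, with $(y_L,y_R)=(\beta_e,0)$ in the chiral model and $(\beta_e,\beta_e)$ in the non-chiral one. The standard amplitudes \cite{Choi:2015} are
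\begin{equation}\label{scalaramp}
|\mathcal M_{L,R}|^2=(1-c^2)\left|v\,e^2Q_{L,R}-\frac{|y_{L,R}|^2}{z-c}\right|^2,\qquad
|\mathcal M_0|^2=\frac{4M_N^2|y_Ly_R|^2}{s\,v^2(z-c)^2},
\end{equation}
where $c=\cos\Theta$ and $z=[1+2(M_N^2-M^2)/s]/v>1$. The constants $Q_{L,R}$ collect the $\gamma$ and $Z$ exchanges. The amplitudes $\mathcal M_{L,R}$ belong to the two beam states with $J_z=\mp1$, and $|\mathcal M_0|^2$ applies to each of the two states with $J_z=0$.

\section{Kinematical analysis}\label{sec:kin}

\subsection{Visible variables}

The lepton energies and momenta are
\begin{equation}\label{boost}
E_i=\gamma E_*(1+v\,\bm n_i\cdot\kh),\qquad
\bm l_1,\,-\bm l_2=E_*\left[\bm n_{i\perp}+\gamma(\bm n_i\cdot\kh+v)\,\kh\right]\quad(i=1,2).
\end{equation}
In every model the energy spectrum is a nonzero polynomial between the endpoints $E_\pm=\gamma E_*(1\pm v)$. The endpoints fix $E_*$ and $v$, and hence both masses. Two models can therefore give the same distribution only if their masses agree, and from now on we take the masses as known.

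Eq.~\eqref{boost} gives $|\bm l_1+\bm l_2|^2-(E_1-E_2)^2=E_*^2|\bm n_1-\bm n_2|^2$. In terms of the opening angle $\theta_{12}$ of the leptons, this reads
\begin{equation}\label{x}
x\equiv\bm n_1\cdot\bm n_2=1-\frac{E_1E_2\,(1+\cos\theta_{12})}{E_*^2}.
\end{equation}
Thus $x$ is measured in every event. The combination $2E_1E_2(1+\cos\theta_{12})$ is the invariant under back-to-back boosts that Tovey introduced for mass measurements \cite{Tovey:2008}. The direction $\kh$, on the other hand, is known only up to a reflection in the plane of the two leptons \cite{Choi:2015}.

\subsection{A sum rule for the spin}

For a scalar, $\bm n_1$ and $\bm n_2$ are independent and isotropic, so $x$ is uniform on $[-1,1]$. For a vector, averaging Eq.~\eqref{Gamma} over $\bm n$ gives
\begin{equation}
\overline{n_i\,\Gamma}=-\frac{a\,S_i}{3-u},\qquad
\overline{(n_in_j-\tfrac13\delta_{ij})\,\Gamma}=-\frac{2u\,Q_{ij}}{5(3-u)},
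\end{equation}
where $(Q_{ij})_{kl}=\frac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\frac13\delta_{ij}\delta_{kl}$. On $\mathcal H_0,\mathcal H_1,\mathcal H_2$, the operator $\sum_iS_i\otimes S_i$ has eigenvalues $-2,-1,1$, and $\sum_{ij}Q_{ij}\otimes Q_{ij}$ has eigenvalues $\frac53,-\frac56,\frac16$. Let $p_0,p_1,p_2$ be the probabilities of the three total spins, integrated over $\kh$. Since the Legendre polynomial $P_2(x)$ equals $\frac32(n_{1i}n_{1j}-\frac13\delta_{ij})(n_{2i}n_{2j}-\frac13\delta_{ij})$, we find
\begin{equation}\label{moments}
\langle x\rangle=\frac{a^2\,(p_2-p_1-2p_0)}{(3-u)^2},\qquad
\langle P_2(x)\rangle=\frac{u^2\,(p_2-5p_1+10p_0)}{25\,(3-u)^2}.
\end{equation}
All higher Legendre moments vanish. We now set $a=1$ and define
\begin{equation}\label{W}
W(x)=\frac{(3-u)^2}{4}\left[3x+\frac{25}{u^2}P_2(x)\right].
\end{equation}
Eq.~\eqref{moments} gives $\langle W\rangle=1-3p_1$, and Eq.~\eqref{sym} says that $p_1=0$. Therefore
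\begin{equation}\label{sumrule}
\boxed{\ \langle W\rangle=0\ \ \text{for every scalar model},\qquad \langle W\rangle=1\ \ \text{for every vector model.}\ }
\end{equation}
The sum rule is independent of the couplings, the collision energy and the beam polarization. It is the spin-one counterpart of the relation $\tr C=1$ for the spin correlation matrix of a fermion pair \cite{Maltoni:2024,Wang:2026}.

Under the scalar hypothesis the variance of $W$ is
\begin{equation}\label{var}
\mathcal V=\frac{(3-u)^4}{16}\left(3+\frac{125}{u^4}\right),
\end{equation}
which tends to $128$ for $M_N\ll M$. With $25\,\mathcal V$ signal events, the vector prediction lies five standard deviations away from the scalar one. For the masses of Ref.~\cite{source}, $M_N=50$~GeV and $M=200$--$800$~GeV, this is between $4.7\times10^3$ and $3.3\times10^3$ events, whatever the couplings.

No other observable gives the same guarantee with a smaller variance, even if it uses the invisible momenta. Let $O(\kh,\bm n_1,\bm n_2)$ have mean zero for every $f$, and mean at least one for every $\rho$ obeying Eq.~\eqref{sym}. Given $f$, take $\rho$ equal to $f(\kh)$ times the rotation-invariant state with $p_1=0$ and $1-3p_0=4u^4/(3u^4+125)$. This value of $p_0$ lies in $[0,1]$, and Eq.~\eqref{moments} gives $F_\rho=f\,(1+W/\mathcal V)$. In terms of averages under the scalar hypothesis,
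\begin{equation}
1\le\langle O\,(1+W/\mathcal V)\rangle_S=\frac{\langle OW\rangle_S}{\mathcal V}\le\sqrt{\frac{\langle O^2\rangle_S}{\mathcal V}}\,,
\end{equation}
so that $\langle O^2\rangle_S\ge\mathcal V$.

\subsection{Arbitrary production amplitudes}\label{sec:rank}

If the production violates $CP$ or electron chirality, Eq.~\eqref{sym} can fail, and the distribution of $x$ is flat when $p_0:p_1:p_2=1:3:5$. We now show that the full distribution still reveals the spin, using only Eq.~\eqref{rank}.

We call an event \emph{coplanar} if $T\equiv\kh\cdot(\bm n_1\times\bm n_2)=0$. For these events $\kh$ lies in the plane of the leptons, and its two solutions coincide. At fixed $\kh$ the scalar distribution is constant. The key step is the following statement.

\medskip
\noindent\emph{Let $a\ne0$, and let $\rho\ge0$ be nonzero. If $F_\rho$ is constant on the coplanar events with a given $\kh$, then $\rho$ has rank at least five.}
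\medskip

\paragraph{The hidden part of $\rho$.}
The average of $\Gamma(\bm n)$ over a great circle is positive definite, so the constant is positive. After rescaling we can write $\rho=1+K$, where $F_K$ vanishes whenever $T=0$. We will show that $\rho$ is positive definite when compressed to the five-dimensional space $\mathcal H_2$. Averaging $\rho$ with its image under the exchange of the spins preserves positivity, the hypothesis and this compression. We may therefore assume that $F_K$ is symmetric under $\bm n_1\leftrightarrow\bm n_2$.

Split $F_K$ into four parts according to its parity in $\bm n_1$ and in $\bm n_2$. Each part vanishes for $T=0$. Using $|\bm n_i|=1$, each is a homogeneous form of degree one or two in each $\bm n_i$. The polynomial $T$ is irreducible and changes sign, so it divides each of these forms. The quotient $F_K/T$ is then of degree at most one in each $\bm n_i$, and it is odd under exchange. Hence $F_K$ is a combination of
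\begin{equation}\label{hidden}
T\;\bm b\cdot(\bm n_1\times\bm n_2)\qquad\text{and}\qquad T\;\bm h\cdot(\bm n_1-\bm n_2)
\end{equation}
with real vectors $\bm b$ and $\bm h$.

For $a\neq0$ and $u\ne0$ the matrices $\Gamma(\bm n)$ span all Hermitian matrices, so $F_K$ determines $K$. To invert the map we define
\begin{equation}
\tau=\frac1{3-u},\qquad \xi=\frac12-\tau\in\left(0,\tfrac16\right),\qquad \eta=\xi(1-2\xi)\in\left(0,\tfrac19\right).
\end{equation}
For a real symmetric matrix $A$, Eq.~\eqref{Gamma} gives $\tr[(A-\tau\tr A)\Gamma]\propto\bm n^TA\,\bm n$ and $\tr[S_k\Gamma]\propto n_k$. The constants are nonzero, and we absorb them in $\bm b$ and $\bm h$.

Let $\Lambda=\frac12(\kh\bm b^T+\bm b\kh^T)$. Its eigenvalues are $(\lambda_1,\lambda_2,\lambda_3)=(\mu,-\nu,0)$ with $\mu,\nu\ge0$, and we put $m=\tr\Lambda=\mu-\nu$. In its eigenbasis $\bm e_k$, the first function in Eq.~\eqref{hidden} is $\sum_k\lambda_k(\bm n_1\times\bm n_2)_k^2$. This is the expectation value in $\bm n_1\otimes\bm n_2$ of
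\begin{equation}
B=\sum_{(ijk)\ \rm cyclic}\lambda_k\left[\,|ij\rangle\langle ij|+|ji\rangle\langle ji|-\tfrac12\left(|i\rangle\langle j|+|j\rangle\langle i|\right)^{\otimes2}\right],
\end{equation}
whose two partial traces equal $Y=m-\Lambda$. For the second function, let $B_k$ be the symmetric part of $\bm h\,(\bm e_k\times\kh)^T$ and let $\bm w=\kh\times\bm h$. Then $T\,\bm h\cdot\bm n_1=\sum_k(\bm n_1^TB_k\bm n_1)\,n_{2k}$, with $\tr B_k=w_k$ and $\sum_kB_k\bm e_k=-\bm w/2$. We obtain $K=K_b+K_h$, where
\begin{align}
K_b&=B-\tau\,(Y\otimes1+1\otimes Y)+2\tau^2m,\label{Kb}\\
K_h&=\sum_k\left[(B_k-\tau w_k)\otimes S_k+S_k\otimes(B_k-\tau w_k)\right].\label{Kh}
\end{align}
Note that $K_b$ is real and $K_h$ is purely imaginary.

\paragraph{Compression to $\mathcal H_2$ and $\mathcal H_1$.}
Set $\tau=\frac12$ for a moment in Eqs.~\eqref{Kb} and \eqref{Kh}. This corresponds to $u=1$, and for $a=1$ the matrix $\Gamma(\bm n)$ is then proportional to the projector on a spin coherent state $|\bm n\rangle$. The functions \eqref{hidden} vanish at $\bm n_1=\bm n_2$, so $K$ has zero expectation value in every state $|\bm n\rangle\otimes|\bm n\rangle$. These are the coherent states of $\mathcal H_2$, and their expectation values determine an operator on that space. The compression of $K$ to $\mathcal H_2$ thus vanishes at $\tau=\frac12$. For general $\tau$ only the explicit $\tau$ dependence remains:
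\begin{equation}\label{K2}
K|_{\mathcal H_2}=\xi\left[-\Lambda\otimes1-1\otimes\Lambda+2\xi m+\bm w\cdot(\bm S\otimes1+1\otimes\bm S)\right].
\end{equation}

We identify $\mathcal H_1$ with $\mathbb C^3$ through $\psi_{ij}\propto\epsilon_{ijk}\psi_k$. On this space $B$ acts as $\frac32\Lambda$, and $Y\otimes1+1\otimes Y$ acts as $m+\Lambda$. For symmetric $A$, the operator $A\otimes S_k+S_k\otimes A$ acts as $\bm S\cdot(A\bm e_k)$, which it suffices to check for diagonal $A$. Hence
\begin{equation}\label{K1}
K|_{\mathcal H_1}=(1+\xi)\Lambda-\eta\,m-(1-\xi)\,\bm w\cdot\bm S .
\end{equation}

\paragraph{Positivity.}
We evaluate $1+K\ge0$ on three states: $\bm e_2\in\mathcal H_1$, the tensor $(|22\rangle+|33\rangle)/\sqrt2$, and the state of $\mathcal H_1$ with $\bm w\cdot\bm S=|\bm w|$. The first two are real, so $K_h$ does not contribute. In the third, the expectation value of $\Lambda$ is half its trace over the plane normal to $\bm w$, which is at most $\mu/2$. The three inequalities are
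\begin{align}
(1+\xi-\eta)\,\nu+\eta\,\mu&\le1,\\
(1-2\xi^2)\,\mu&\le1+\eta\,\nu,\\
(1-\xi)\,|\bm w|&\le1+\tfrac12(1+\xi)\,\mu-\eta\,m .\label{wbound}
\end{align}
The first gives $\nu\le1$, and therefore $-m\le\max(0,1-\mu)$. The second then gives $\mu\le\frac{20}{17}<\frac65$.

A normalized symmetric traceless tensor obeys $\sum_j|\psi_{1j}|^2\le\frac23$, so $\Lambda\otimes1+1\otimes\Lambda\le\frac43\mu$ on $\mathcal H_2$. The last term in the bracket of Eq.~\eqref{K2} is at least $-2|\bm w|$. Using Eq.~\eqref{wbound}, $\xi\le\frac16$ and $\eta\le\frac19$, we get
\begin{equation}
-K|_{\mathcal H_2}\le\xi\left(\tfrac43\mu-2\xi m+2|\bm w|\right)
\le\frac25+\frac{41}{90}\,\mu+\frac1{10}\max(0,1-\mu)\le\frac{71}{75}.
\end{equation}
Thus $\rho|_{\mathcal H_2}\ge\frac4{75}$, and $\rho$ has rank at least five, as claimed.

\subsection{A uniform gap between scalars and vectors}

Coplanar events have measure zero, and every other event mixes two values of $\kh$. The previous statement nevertheless controls the observed distribution. Let $\mathcal A$ be an open acceptance region for the lepton momenta that contains at least one coplanar event for each $\kh$. A cut on the polar angles qualifies, because it accepts back-to-back leptons normal to the beam.

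\medskip
\noindent\emph{Fix $s$, the masses, $a\ne0$ and $\mathcal A$. There is a constant $\delta>0$ such that, for all vector and scalar production amplitudes and all beam polarizations, the distributions of the lepton momenta obey}
\begin{equation}\label{gap}
\boxed{\ \int_{\mathcal A}\left|d\sigma_V-d\sigma_S\right|\ \ge\ \delta\,(\sigma_V+\sigma_S).\ }
\end{equation}
\medskip

No smoothness in $\kh$ is assumed. Since the normalizations are arbitrary, the two shapes differ even if the accepted rates are equal.

To prove Eq.~\eqref{gap}, put $G=F_\rho-f$ and $\Sigma(\kh)=\tr\rho+f$. We label an event by an orthonormal frame $R=(\hat{\bm x},\hat{\bm y},\hat{\bm z})$, a tilt $t$ and two angles $\alpha=(\alpha_1,\alpha_2)$:
\begin{equation}
\kh=\hat{\bm z}\cos t+\hat{\bm x}\sin t,\qquad
\hat{\bm l}_1,\,-\hat{\bm l}_2=\hat{\bm z}\cos\alpha_i+\hat{\bm y}\sin\alpha_i\quad(i=1,2).
\end{equation}
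These directions fix the lepton energies. The two solutions for $\kh$ are $\pm t$, and $t=0$ is coplanar. Aberration gives $d\bm n_i=(E_i/E_*)^2d\Omega_i$, so that
\begin{equation}\label{jac}
d\Phi\propto(E_1E_2)^2\cos t\,|\sin(\alpha_1-\alpha_2)|\;dR\,dt\,d^2\alpha ,
\end{equation}
where $dR$ is the invariant measure on frames. This density is even in $t$. Up to a constant, the left side of Eq.~\eqref{gap} is therefore the integral of $|D|\,d\Phi$ over the accepted events, where
\begin{equation}
D(R,t,\alpha)=G(R,t,\alpha)+G(R,-t,\alpha).
\end{equation}

Let $g(R,\alpha)=G(R,0,\alpha)$, and let $R_t$ be the frame $R$ rotated about its own $\hat{\bm y}$ axis so that $\hat{\bm z}\to\hat{\bm z}\cos t+\hat{\bm x}\sin t$. The events $(R,t,\alpha)$ and $(R_t,0,\alpha)$ have the same $\kh$, and their lepton directions differ by $O(t)$. At fixed $\kh$, $G$ is a polynomial in $\bm n_1,\bm n_2$ with coefficients bounded by a constant times $\Sigma$. Hence $D(R,t,\alpha)$ equals $g(R_t,\alpha)+g(R_{-t},\alpha)$ up to an error $O(t)\,[\Sigma(R_t)+\Sigma(R_{-t})]$, where $\Sigma(R)$ is evaluated at $\kh=\hat{\bm z}$. Three such relations isolate a single value of $g$:
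\begin{equation}\label{triangle}
\begin{split}
2g(R,\alpha)={}&D(R_t,t,\alpha)-D(R_{3t},t,\alpha)+D(R_{2t},2t,\alpha)\\
&+O(t)\left[\Sigma(R)+\Sigma(R_{2t})+\Sigma(R_{4t})\right].
\end{split}
\end{equation}
The implied constant does not depend on $\rho$ or $f$.

Choose a continuous weight $\chi(R,\alpha)\ge0$ whose compact support consists of accepted coplanar events with $\sin(\alpha_1-\alpha_2)\ne0$, and which is not identically zero for any $\kh$. Such a weight exists because $\mathcal A$ is open and the sphere is compact. At fixed $\kh$, integrate $\chi|g|$ over $\alpha$ and over the rotations of $R$ about $\kh$. The result is continuous in $(\kh,\rho,f)$ and homogeneous of degree one in $(\rho,f)$. If it vanishes, then $F_\rho=f$ on an open set of coplanar events, and by analyticity on all of them. By Section \ref{sec:rank}, this is impossible on the compact set defined by $\rho\ge0$, $\operatorname{rank}\rho\le4$, $f\ge0$ and $\Sigma=1$. The result thus has a positive minimum on that set, and there is $C_0>0$ with
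\begin{equation}
\int\chi\,|g|\;dR\,d^2\alpha\ \ge\ C_0\,(\sigma_V+\sigma_S).
\end{equation}

Finally, we take the absolute value of Eq.~\eqref{triangle}, integrate it with weight $\chi$ and average over $0<t<t_0$. For small $t_0$, all the events involved are accepted, and the density \eqref{jac} is bounded below on them. The invariance of $dR$ then gives
\begin{equation}
2C_0\,(\sigma_V+\sigma_S)\le\frac{C_1}{t_0}\int_{\mathcal A}|d\sigma_V-d\sigma_S|+C_2\,t_0\,(\sigma_V+\sigma_S),
\end{equation}
with $C_1,C_2$ independent of $\rho$, $f$ and $t_0$. Choosing also $t_0\le C_0/C_2$ proves Eq.~\eqref{gap} with $\delta=C_0t_0/C_1$.

The condition $a\ne0$ cannot be dropped. For $a=0$ we have $\tr[S_k\Gamma]=0$, so the rank-four matrix $\rho=\frac19f\,(1+\bm S\cdot\kh)\otimes(1+\bm S\cdot\kh)$ gives $F_\rho=f$ identically. With unpolarized beams and unrestricted amplitudes, a vector pair can therefore imitate a scalar pair if and only if $|g_L|=|g_R|$.

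\section{Additional discrimination criteria}\label{sec:add}

It remains to separate the two scalar models. The chirality-violating amplitude $\mathcal M_0$ is known to survive in the forward direction, and it can be isolated with polarized beams \cite{Choi:2015}. In this family it can also be isolated with unpolarized beams, by a single moment.

By Eq.~\eqref{scalaramp}, $(z-c)^2|\mathcal M_{L,R}|^2$ equals $1-c^2$ times a quadratic polynomial in $c$. Integration by parts shows that any such function is orthogonal to $P_5'(c)$ on $[-1,1]$, while $\int_{-1}^1P_5'\,dc=2$. With $d\sigma/dc=v\sum|\mathcal M|^2/(128\pi s)$, we obtain
\begin{equation}\label{R}
\mathcal R\equiv\left\langle(z-c)^2P_5'(c)\right\rangle=\frac{M_N^2\,|y_Ly_R|^2}{8\pi v\,s^2\,\sigma_{XX}},
\end{equation}
where $\sigma_{XX}$ is the pair production cross section. The $\gamma$ and $Z$ contributions cancel from the numerator.

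Although $c$ is not measured, $\mathcal R$ is. The angle $\omega$ between $l^-$ and $X^-$ follows from the lepton energy, $\cos\omega=[1-E_*/(\gamma E_1)]/v$. For a scalar, $\omega$ is independent of $\kh$ and the azimuth around $\kh$ is uniform. If $\theta_1$ is the polar angle of $l^-$, the addition theorem gives
\begin{equation}
\langle P_\ell(c)\rangle=\frac{\langle P_\ell(\cos\theta_1)\,P_\ell(\cos\omega)\rangle}{\langle P_\ell(\cos\omega)^2\rangle},
\end{equation}
with a positive denominator. The quantity $\mathcal R$ is a fixed combination of these moments with $\ell\le6$. It is suppressed by $M_N^2/s$, so for light $N$ it establishes that the models differ but requires a large sample.

Table \ref{tab} collects the results. The endpoints fix the masses, $\langle W\rangle$ fixes the spin, and $\mathcal R$ fixes the chirality of a scalar. For $\beta_e\neq0$ the three images are therefore pairwise disjoint.

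\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Model & $\langle W\rangle$ & $\mathcal R$\\
\hline
Chiral scalar & $0$ & $0$\\
Non-chiral scalar & $0$ & $>0$\\
Vector & $1$ & not needed\\
\hline
\end{tabular}
\caption{Exact values of the two moments, for all masses and couplings with $\beta_e\ne0$ and $0<M_N<M<\sqrt s/2$.}
\label{tab}
\end{table}

The production and decay amplitudes used here are the same for Dirac and Majorana $N$. As noted in Ref.~\cite{Choi:2015}, the difference is a finite width effect in this channel. What the on-shell dilepton distribution identifies is thus the Lorentz structure of the vertex, and the nature of $N$ requires other information.

\section{Conclusion}\label{sec:concl}

We have shown that the three isomorphic models of Ref.~\cite{source} can be distinguished throughout their parameter space, using only the dilepton channel at one energy. The sum rule \eqref{sumrule} separates the vector from both scalars, including the chiral one that the dilepton asymmetry left unresolved. Its variance is the smallest possible among observables that work for all production mechanisms conserving $CP$ and electron chirality. The bound \eqref{gap} extends the separation to arbitrary production amplitudes and to angular cuts, and it fails only when the decay couplings are exactly parity symmetric.

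These statements are exact for on-shell mediators at parton level. The sum rules assume full acceptance, and the event numbers that we quote include no background. We have proved that $\delta$ is positive but have not computed it. A sensitivity projection for CLIC would have to add beamstrahlung, backgrounds and finite widths. The last of these matter at the benchmark of Ref.~\cite{source}, where $\beta_\tau=2.5$ gives widths of order $10\%$ of the mass or more.

\end{document}
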